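# Effective thickness of superfluid films

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an effective-thickness law for the superfluid density of a three-dimensional lattice model with vortices. For the Villain model at low temperature on $L\times L\times H$ films with $H\le L\le e^H$, and for an arbitrary layered substrate, the areal helicity modulus equals the bulk modulus times $H+D$, up to an error $O(H^{-2+\varepsilon})$. The constant $D$ is computed up to exponentially small terms and vanishes for periodic films. At every temperature, and also for the $x$–$y$ model, any weakening of the couplings within a depth $w$ of the walls acts as a shift of the thickness by at most $2w$. Whether the shift is constant in the critical region remains open.

---

Near a continuous transition, a confined system should depend on its size only through the ratio of that size to the correlation length. For a helium film of thickness $H$, the helicity modulus $\Upsilon$, which is proportional to the superfluid density [1], should therefore obey

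$$\Upsilon H/T=\Phi(tH^{1/\nu}),\tag{1}$$

where $t$ is the reduced temperature. Measurements do not follow this form [2]. Schultka and Manousakis [3,4] met the same failure in simulations of the $x$–$y$ model with $H\le24$ and Dirichlet-like walls, although periodic films did scale. They restored the collapse by replacing $H$ with $H+D$, where $D$ is fitted, and suggested that in experiments $D$ reflects the distance between defects of the substrate.

Such a shift is now a standard tool. Field theory attributes it to the leading irrelevant surface field [5], Hasenbusch measured $D=1.02(7)$ for an improved model with free surfaces [6], and it is used in the large-$n$ solution of the film [7]. This evidence is numerical, perturbative or confined to large $n$, and other corrections, such as an additive $\ln H$, have been proposed [8]. Rigorous work describes the bulk Villain model at low temperature [9,10] and gives a small power as the rate of convergence of the stiffness of convex gradient models [11]. To identify $D$, however, one needs the stiffness per layer with an error $o(1/H)$. We know of no earlier result of that precision for a model with vortices.

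In this paper we reach the precision $O(H^{-3+\varepsilon})$ at low temperature, which shows that to this order a substrate enters only through the number $D$. We then bound the shift caused by weakening substrates at all temperatures.

The film has sites $(\mathbb Z/L)^2\times\{1,\dots,H\}$, each carrying an angle $\theta$. We write $d$ for the lattice gradient, curl and divergence acting on site, bond and plaquette fields respectively, and $d^*$ for its adjoint. For a real bond field $\alpha$, let

$$Z(\alpha)=\int\prod_x d\theta_x\prod_eW_{b_e}\big((d\theta+\alpha)_e\big).$$

Here $b_e=J_e/T$. The weight is $W_b(u)=e^{b\cos u}$ in the $x$–$y$ model and $W_b(u)=\sum_{k\in\mathbb Z}e^{-b(u+2\pi k)^2/2}$ in the Villain model. Let $A_1,A_2,A_3$ be the indicators of the bonds in the three directions, and put $A=A_1$. The left side of (1) is

$$Y(H,L)=-L^{-2}\,\partial_s^2\ln Z(sA)\big|_{s=0}.\tag{2}$$

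The *free* film has $b_e=\beta$ on all bonds. The *periodic* film has in addition bonds joining layer $H$ to layer $1$. A *surface bond* has an endpoint in one of the $w$ outermost layers on either side. A *layered substrate* assigns to the surface bonds values $b_e/\beta\in[1/\kappa,\kappa]$ that depend only on the depth, the side, and whether $e$ is horizontal or vertical. All other bonds keep $b_e=\beta$. The contrast $\kappa$ need not be close to one.

**Theorem 1.** *Fix $w$, $\kappa\ge1$ and $0<\varepsilon<1$. There are $\beta_0$, $c>0$ and $H_*$ such that the following holds for the Villain model with $\beta\ge\beta_0$. There is a number $\rho$ depending only on $\beta$, and for each layered substrate a number $D$, such that*

$$|Y(H,L)-\rho\,(H+D)|\le e^{-c\beta}H^{-2+\varepsilon}\tag{3}$$

*whenever $H\ge H_*$ and $H\le L\le e^H$. The periodic film satisfies (3) with $D=0$. If $b_z$ is the horizontal coupling in layer $z$, then*

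$$\rho=\beta+O(e^{-c\beta}),\qquad D=\sum_z\Big(\frac{b_z}{\beta}-1\Big)+O(e^{-c\beta}).\tag{4}$$

The periodic cube $L=H$ shows that $T\rho$ is the bulk helicity modulus. The superfluid density of the film relative to the bulk is therefore $1+D/H+O(H^{-3+\varepsilon})$. There is no logarithmic term and no term of order $H^{-2}$ in this ratio.

The proof starts from the vortex expansion of Fröhlich and Spencer [9], in a form close to that of Ref. [10]. The use of Langevin dynamics with singular-integral bounds comes from work on gradient fields and the dipole gas [12]. The main new step compares the film with a system whose Gaussian covariance has finite range, at a cost given by the number of long spin waves that are modified.

Throughout the proof, $h\le H\le4h$ with $h$ large, and $H\le L\le e^H$. The constants $c,C$, and the required size of $h$, depend only on $w,\kappa,\varepsilon$. The symbol $\eta$ stands for $e^{-c\beta}$, where $c$ may decrease from line to line, so that $\eta$ absorbs constants and powers of $\beta$.

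We begin with the vortices. Let $B$ be multiplication by $b_e$. Integrating over $\theta$ gives

$$Z(\alpha)\propto\sum_me^{-\frac12(\alpha+2\pi m,\,\Gamma(\alpha+2\pi m))},\qquad\Gamma=B-Bd(d^*Bd)^{-1}d^*B,$$

where $m$ runs over integer bond fields modulo integer gradients. We have $(v,\Gamma v)=\min_\theta(v+d\theta,B(v+d\theta))$, and $\Gamma v=Bv$ whenever $d^*Bv=0$. Let $\langle\cdot\rangle$ be the average with weight $e^{-2\pi^2(m,\Gamma m)}$ and put $a=BA$. Since $d^*a=0$,

$$Y=\sum_zb_z-4\pi^2L^{-2}\langle(m,a)^2\rangle.\tag{5}$$

The Fourier coefficients of $W_b$ are positive, so $Z(\alpha)\le Z(0)$. Taking $\alpha=-B^{-1}u$ gives

$$\langle e^{2\pi(m,u)}\rangle\le e^{(u,B^{-1}u)/2}\qquad\text{if }d^*u=0.\tag{6}$$

Let $q=dm$ be the vorticity and put $\gamma=\pi^2\beta/8\kappa$. Let $f$ equal $\pm1$ on $r$ given plaquettes and vanish elsewhere. Apply (6) to $u=(\pi\beta/8\kappa)d^*f$, using $\|d\|^2\le16$. It shows that $q$ is nonzero with the signs of $f$ on all these plaquettes with probability at most $e^{-\gamma r}$.

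Call two plaquettes adjacent if they are faces of one cube, and put $r_0=\lfloor h/10\rfloor$. Counting connected sets and signs, the probability that some component of $q$ has more than $r_0$ plaquettes is at most

$$3L^2H(Ce^{-\gamma})^{r_0}\le\eta e^{-4H}.\tag{7}$$

This is the only use of $L\le e^H$.

Each component of $q$ is closed. A *polymer* is a nonzero closed integer plaquette field $q$ whose support is connected and has $r\le r_0$ plaquettes. We write $|q|$ for its $\ell^1$ norm.

Every polymer has a local primitive $m_q$. Let $Q$ be the smallest box containing all cubes with a face in the support. Its sides are at most $r+1$, and $q$ vanishes on each face of $Q$ that is not in a film surface. Start from the bottom face of $Q$, or from the top face if the bottom lies in a film surface. Put $m_q=0$ on that face and on the vertical bonds, and solve $dm_q=q$ layer by layer. If the opposite face is not in a film surface, the field obtained there is the gradient of a function $\chi$ vanishing on the rim. In that case extend $\chi$ by zero to $Q$ and subtract its gradient in $Q$. Outside $Q$ put $m_q=0$. Then

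$$dm_q=q,\qquad\|m_q\|_1\le Cr|q|.$$

This rule is odd in $q$ and commutes with lateral translations and reflections. Away from the surfaces it also commutes with vertical translations.

Put $N=(\beta/16\kappa)\,d^*d$ on bond fields and $S=\Gamma-N$. The variational formula for $\Gamma$ gives $S\ge0$. If $g$ is a centered Gaussian field with covariance $S$, then $d^*g=0$ and

$$e^{-2\pi^2(m,\Gamma m)}=e^{-\gamma\|q\|_2^2}\,\mathbb E\,e^{2\pi i(m,g)}.$$

For a bond field $j$, consider the gas of disjoint, mutually nonadjacent polymers with activities $e^{-\gamma\|q\|_2^2+2\pi i(m_q,j)}$. At most $C^k$ polymers with $|q|=k$ pass through a given plaquette. For large $\beta$ the cluster expansion [13] therefore converges. The partition function of the gas is $e^{V(j)}$, with

$$V(j)=\sum_Xz_X\cos2\pi(m_X,j),\qquad\sum_{X\ni\square}|z_X|\,e^{\gamma|X|/4}\le\eta\tag{8}$$

for every plaquette $\square$. Here $X$ runs over clusters, and $|X|$ and $m_X$ are the sums of $|q|$ and $m_q$ over the polymers of $X$. The real coefficient $z_X$ depends only on these polymers. The expansion also holds for complex $j$ as long as $2\pi|\mathrm{Im}(m_q,j)|\le\gamma|q|/8$ for all polymers.

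The support of $m_X$ has diameter at most $C|X|$, and $\|m_X\|_1\le C|X|^2$. Hölder's inequality thus gives, for all real $j$ and $1\le k\le4$,

$$|V^{(k)}(j)[f_1,\dots,f_k]|\le\eta\prod_i\|f_i\|_{p_i},\qquad\sum_i1/p_i=1.\tag{9}$$

The clusters with $|X|>R$ contribute at most $e^{-R}$ times this bound.

Suppose that all components of $dm$ are polymers $q_i$. Then $m-\sum_im_{q_i}$ is closed and is determined by its winding numbers $n\in\mathbb Z^2$, or $n\in\mathbb Z^3$ for the periodic film. Modulo real gradients it equals $\omega_n=\sum_in_iA_i/L_i$, where $L_1=L_2=L$ and $L_3=H$. The total weight of this sector is

$$\Theta_n=\mathbb E\,e^{V(g)+2\pi i(\omega_n,g)}.$$

For $n\ne0$ take $y=s\omega_n/|n|$ with a small constant $s\le1$. Then $Sy=By$, $\|By\|_\infty\le s\kappa\beta/H$ and $(y,By)\ge s^2\beta H/\kappa$. Since $\|m_q\|_1\le CH|q|$, the field $g+iBy$ lies in the domain of (8) if $s$ is small enough. Using $\cosh x-1\le x^2e^{|x|}$ we get

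$$\mathrm{Re}\,V(g+iBy)\le V(g)+\eta\|By\|_2^2.$$

The Gaussian identity $\mathbb EF(g)=e^{(y,Sy)/2}\,\mathbb E[F(g+iSy)e^{-i(y,g)}]$ now yields

$$\Theta_n\le e^{(1-2\pi|n|/s)(y,By)}\,\Theta_0\le e^{-c\beta H|n|}\,\Theta_0 .$$

Together with (7), this shows that the sector $n=0$ has probability at least $1-\eta e^{-4H}$. By (6), $\langle(m,a)^4\rangle\le C(A,a)^2$. The Schwarz inequality therefore allows us to condition (5) on that sector. Defining

$$\Psi_S(\phi)=\ln\mathbb E\,e^{V(g+\phi)},$$

we obtain

$$Y=\sum_zb_z+L^{-2}\,\Psi_S''(0)[a,a]+O(\eta e^{-H}).\tag{10}$$

The covariance $S$ is not summable, so the second term of (10) is not a local quantity. We control it with two lemmas. Write $b=B/\beta$, let $\Delta=d^*bd$ act on site fields, and put $G_\mu=d(\Delta+\mu^2)^{-1}d^*$. Then $S=\beta(b-bG_0b)-N$, where $G_0$ is the limit as $\mu\to0$.

**Lemma 1.** *For $1<p<\infty$, the operator $G_\mu$ is bounded on $\ell^p$, uniformly in $\mu\ge0$, $H$, $L$ and the layered substrate.*

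*Proof.* We use Mikhlin's theorem with transference [14]. It states that a smooth symbol on the Brillouin zone whose derivatives of order $i\le4$ are bounded by $C|k|^{-i}$ defines an operator bounded on $\ell^p$ of every finite torus of dimension at most three, uniformly in the periods. It suffices to treat $\mu>0$.

For $b=1$, call the operator $G^0$. Even reflection turns the free film into a torus of height $2H$. On a torus the symbol of $G^0$ is

$$\frac{(e^{ik_i}-1)(e^{-ik_l}-1)}{\mu^2+\sum_{l'}|e^{ik_{l'}}-1|^2},$$

and the theorem applies uniformly in $\mu$.

In general put $b'=b-1$. The resolvent identity gives

$$G_\mu=G^0-G^0b'G^0+G^0\,(b'G_\mu b')\,G^0 .$$

After a lateral Fourier transform, $b'G_\mu b'$ is a matrix with at most $6w$ nonzero rows and columns. The symbol of $G_\mu$ is $d_k\mathcal Rd_k^*$, with $\mathcal R=(d_k^*bd_k+\mu^2)^{-1}$ acting on functions of the layer index. In operator norm, $\|d_k\mathcal R^{1/2}\|\le C$ and $\|\mathcal R^{1/2}\|\le C/|k|$, and all derivatives of $d_k$ are bounded.

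A derivative of order $i$ of the symbol is a sum of products of $b$, of $d_k\mathcal R^{1/2}$, of at most $i$ factors $(\partial^ld_k)\mathcal R^{1/2}$ with $l\ge1$, and of their adjoints. It is therefore bounded by $C|k|^{-i}$. The theorem applies to each entry of the matrix. ∎

**Lemma 2.** *Let $p\ge4$, with conjugate exponent $p'$. Let $S$ be any covariance with $\eta\|S\|_{r\to r}\le1/2$ for all $r\in[p',p]$, where $\eta$ is the constant in (9). If $p_i\le p$ and $\sum_i1/p_i=1$, then*

$$|\Psi_S^{(4)}(\phi)[f_1,f_2,f_3,f_4]|\le C\eta\prod_i\|f_i\|_{p_i}.$$

*Proof.* Let $g(\tau)$ be the stationary Gaussian process with covariance $e^{-|\tau-\tau'|}S$, and define

$$(\mathcal KF)(\tau)=\int_0^\infty e^{-\tau'}SF(\tau-\tau')\,d\tau'.$$

By (9), the equation

$$j=\phi+g+\mathcal K\nabla V(j)\tag{11}$$

is a contraction for $j-g$ in the norm $\sup_\tau\|\cdot\|_r$, with constant $1/2$. Its solution is the unique stationary solution of the Langevin equation

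$$dj=(\phi-j+S\nabla V(j))\,d\tau+\sqrt{2S}\,dW .$$

The law of $j(0)$ is thus the Gaussian law of mean $\phi$ and covariance $S$, reweighted by $e^V$. Hence $\nabla\Psi_S(\phi)=\mathbb E\nabla V(j(0))$.

The operator $U=(1-\mathcal KV''(j))^{-1}$ has norm at most $2$ for each such $r$. Let subscripts denote derivatives with respect to $\phi$ along $f_1,f_2,f_3$. Then

$$j_1=Uf_1,\qquad j_{12}=U\mathcal KV'''[j_1,j_2],$$

$$j_{123}=U\mathcal K\Big(V^{(4)}[j_1,j_2,j_3]+\sum V'''[j_{12},j_3]\Big),$$

where the sum is over the three pairings. By (9), $\|j_I\|_{p_I}\le C\prod_{i\in I}\|f_i\|_{p_i}$ with $1/p_I=\sum_{i\in I}1/p_i$. All these exponents lie in $[p',p]$. Differentiating $\mathbb E(f_4,\nabla V(j(0)))$ three times and using (9) again gives the claim. ∎

We now replace $S$ by a covariance of finite range, using a Chebyshev expansion in the spirit of Ref. [15]. Put

$$\delta=\varepsilon/12,\qquad p=12/\varepsilon,\qquad\mu=h^{-1+2\delta},\qquad R=\lfloor h^{1-\delta}\rfloor .$$

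On the interval $[0,12\kappa]$, which contains the spectrum of $\Delta$, consider

$$F(\lambda)=\frac2{\lambda+\mu^2}-\frac1{\lambda+2\mu^2},\qquad1-\lambda F(\lambda)=\frac{2\mu^4}{(\lambda+\mu^2)(\lambda+2\mu^2)} .$$

The function $F$ is analytic and bounded by $C\mu^{-2}$ in the Bernstein ellipse of parameter $e^{c\mu}$. Its $i$-th Chebyshev coefficient is therefore at most $C\mu^{-2}e^{-c\mu i}$. The $i$-th Chebyshev polynomial of $\Delta$ has range $i$ and entries bounded by one, so its norm on every $\ell^r$ is at most $Ci^3$.

Let $P$ be the series truncated at degree $R$. Since $\mu R\approx h^\delta$, the difference $P-F$ is smaller than any power of $h$, both uniformly on the interval and as an operator on $\ell^r$. In particular,

$$0\le1-\lambda P(\lambda)\le4\mu^4/(\lambda+\mu^2)^2 .$$

Define

$$\tilde S=\beta\big(b-b\,dP(\Delta)d^*b\big)-N,\qquad M=\tilde S-S=\beta\,b\,d\,\Delta^{-1}\big(1-\Delta P(\Delta)\big)d^*b\ge0 .$$

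The covariance $\tilde S$ has range at most $R+3$. By Lemma 1, the covariances $S_\sigma=S+\sigma M$, $0\le\sigma\le1$, have norm at most $C\beta$ on $\ell^r$ for $r\in[p',p]$. Lemma 2 therefore applies to all of them when $\beta$ is large.

By the min–max principle, the eigenvalues of $\Delta$ are at least $1/\kappa$ times those for $b=1$. For $x\ge\mu$, at most $CL^2Hx^3$ of them lie below $x^2$. Summing over dyadic values of $x$ gives

$$\operatorname{tr}M\le\beta\kappa\sum_{\lambda>0}\big(1-\lambda P(\lambda)\big)\le C\beta L^2H\mu^3 .\tag{12}$$

Write $\Psi=\Psi_{S_\sigma}$. The heat equation for $e^\Psi$ reads

$$\partial_\sigma\Psi=\tfrac12\operatorname{tr}(M\Psi'')+\tfrac12(\nabla\Psi,M\nabla\Psi).$$

Differentiate twice along $a$ at $\phi=0$, where $\nabla\Psi=0$ because $V$ is even. With $\xi$ a centered Gaussian field of covariance $M$, and $v=\Psi''(0)a$, we find

$$\partial_\sigma\Psi''(0)[a,a]=\tfrac12\,\mathbb E\,\Psi^{(4)}(0)[a,a,\xi,\xi]+(v,Mv).\tag{13}$$

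The field $v$ is laterally uniform and, like $a$, changes sign under reflection of the first coordinate. It therefore points along the first axis and depends only on the layer. Hence $d^*bv=0$, and the last term of (13) vanishes.

For the first term, use Lemma 2 with exponents $p,p,\bar p,\bar p$, where $1/p+1/\bar p=1/2$. We have $\|a\|_p^2\le C\beta^2(L^2H)^{2/p}$. Since $M_{ee}\le C\beta$, Eq. (12) gives

$$\mathbb E\|\xi\|_{\bar p}^2\le C\Big(\sum_eM_{ee}^{\bar p/2}\Big)^{2/\bar p}\le C\beta\,(L^2H\mu^3)^{2/\bar p}.$$

Integrating (13) over $\sigma$, we arrive at

$$L^{-2}\big|\Psi_S''(0)[a,a]-\Psi_{\tilde S}''(0)[a,a]\big|\le\eta H\mu^{3-6/p}\le\eta\,h^{-2+\varepsilon}.\tag{14}$$

It remains to show that the finite-range system is local. Take (11) with covariance $\tilde S$ and $\phi=0$, and let $j'=Ua$. Then

$$\Psi_{\tilde S}''(0)[a,a]=\mathbb E\,(a,V''(j)j')\big|_{\tau=0}.$$

Let $\tilde V$ be the part of (8) with $|X|\le R$. Starting from $j_{(0)}=g$ and $j'_{(0)}=a$, iterate

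$$j_{(i+1)}=g+\mathcal K\nabla\tilde V(j_{(i)}),\qquad j'_{(i+1)}=a+\mathcal K\tilde V''(j_{(i)})\,j'_{(i)} .$$

To estimate these iterates, use norms that average over the bonds and include the supremum over $\tau$. Put $x_i=\|j_{(i)}-j\|_4$ and $y_i=\|j'_{(i)}-j'\|_2$. By (9) and its tail estimate, $\|j'_{(i)}\|_4\le2\|a\|_4$, and

$$x_{i+1}\le\tfrac12\big(x_i+e^{-R}\big),\qquad y_{i+1}\le\tfrac12y_i+\big(x_i+e^{-R}\big)\|a\|_4 ,$$

with $x_0\le1$ and $y_0\le C\beta$. After $\ell=\lfloor h^{\delta/2}\rfloor$ steps it follows that

$$\Psi_{\tilde S}''(0)[a,a]=\sum_e\pi_e+O\big(\eta L^2H(\ell2^{-\ell}+e^{-R})\big),\tag{15}$$

where $\pi_e=a_e\,\mathbb E\big(\tilde V''(j_{(\ell)})\,j'_{(\ell)}\big)_e$ at $\tau=0$.

The number $\pi_e$ is determined by $a$, $\tilde S$ and $\tilde V$ within a distance $C\ell R$ of $e$. These data depend only on the lattice and the couplings within a further distance $CR$. For large $h$ the total distance is below $h/10$, so the region involved neither wraps around the film nor meets both surface zones.

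Consequently, at fixed $h$, all bonds along the first axis that are farther than $h/5$ from both surfaces have one and the same value of $\pi_e$. This value is common to all $H$, $L$ and substrates, and to the periodic film. For the remaining bonds along that axis, $\pi_e$ depends only on the nearer substrate and the distance to it. Equations (10), (14) and (15) thus give

$$Y(H,L)=\rho_hH+\Sigma_h+O(\eta h^{-2+\varepsilon}),\qquad h\le H\le4h.\tag{16}$$

Here $\rho_h$ does not depend on the substrate, and $\Sigma_h=0$ for the periodic film.

Let $h$ run over the powers of two from a large $H_*$ onward. Formula (16) holds for both $h$ and $2h$ at $H=2h$ and at $H=4h$. Therefore

$$|\rho_{2h}-\rho_h|\le\eta h^{-3+\varepsilon},\qquad|\Sigma_{2h}-\Sigma_h|\le\eta h^{-2+\varepsilon}.$$

Both sequences converge, to limits $\rho$ and $\Sigma$, and summing these bounds gives (3) with $\Sigma$ in place of $\rho D$.

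Finally, $\|U\|\le2$ and (9) give $|\Psi_S''(0)[a,a]|\le\eta L^2H$, so $Y=\sum_zb_z+O(\eta H)$ by (10). Comparing with (3) at $H=H_*$ and $H=2H_*$ gives $\rho=\beta+O(\eta)$ and $\Sigma=\sum_z(b_z-\beta)+O(\eta)$. Setting $D=\Sigma/\rho$ completes the proof of Theorem 1. ∎

The vortex expansion does not reach the critical region. A weaker statement does hold there, as a consequence of the correlation inequality of Ginibre and of Messager, Miracle-Solé and Pfister [16]. For the Villain model the underlying monotonicity is also contained in Ref. [17]. Write $Y_f$ for the modulus of the free film.

**Theorem 2.** *Consider the $x$–$y$ or the Villain model at any $\beta$ and $L$, with $H>2w$. Give the surface bonds arbitrary couplings $0\le b_e\le\beta$, not necessarily uniform within a layer. Then*

$$Y_f(H-2w,L)\le Y(H,L)\le Y_f(H,L).\tag{17}$$

*Proof.* We recall the argument of Ref. [16] for the $x$–$y$ model. Write the angles of an untwisted and a twisted copy as $\varphi-\psi$ and $\varphi+\psi$. Put $u=d\varphi+\alpha/2$ and $u'=d\psi+\alpha/2$. Then

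$$-\partial_{b_e}\ln\frac{Z(\alpha)}{Z(0)}=\frac2{Z(0)Z(\alpha)}\iint\sin u_e\,\sin u'_e\;\exp\Big(2\sum_{e'}b_{e'}\cos u_{e'}\cos u'_{e'}\Big).$$

Expanding the exponential turns the integral into a sum of squares. So $Z(\alpha)/Z(0)$ is nonincreasing in each coupling, on any graph.

A Villain bond of coupling $b$ is the limit, as $k\to\infty$, of a chain of $k$ $x$–$y$ bonds of coupling $kb$. The same monotonicity therefore holds for the Villain model. Since $Z(sA)/Z(0)=1-\frac12L^2Ys^2+O(s^4)$, the modulus $Y$ is nondecreasing in each coupling. Setting all surface couplings to $0$, and then to $\beta$, gives (17). ∎

Let us apply these results to the scaling form (1), with $L=\infty$ understood as a lower limit. Suppose that free films scale, so that $Y_f\to\Phi(x)$ along $t=xH^{-1/\nu}$. Equation (17) and monotonicity in $\beta$ then force every substrate of Theorem 2 to give the same limit at each continuity point of $\Phi$. Without any scaling assumption, the temperature at which the modulus vanishes lies between those of the free films of thickness $H-2w$ and $H$.

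These bounds involve the depth of the defects but not their spacing. Within these models, defects that weaken the couplings in a few atomic layers cannot produce the shift of $0.145\,\mu$m fitted to the helium data in Ref. [3], however far apart they are.

Cutting a free film in two gives, by the same monotonicity, $Y_f(2H,L)\ge2Y_f(H,L)$. Hence $D\le0$ for free surfaces in Theorem 1. This does not conflict with the positive shifts fitted near the transition [3,6]. If (1) holds with thickness $H+D_0$, and $\Phi(x)\approx c_1|x|^\nu-c_2$ for large negative $x$, then $D=D_0-c_2/\rho$. On this interpretation $D$ includes a healing length common to all substrates, and differences of $D$ between substrates equal differences of the fitted shifts.

In conclusion, the effective thickness, introduced in Ref. [3] as a fitting device, is an exact asymptotic property of low-temperature Villain films, with the constant (4) and the error (3). It is absent for periodic films, in line with the simulations. Goldstone modes should give power-law corrections to the stiffness [18], and we expect, but have not proved, that the true remainder in (3) is of order $H^{-2}$.

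Three limitations remain. First, we have proved neither the existence of $\Phi$ nor the constancy of the shift near the transition, where only (17) is available. Second, the limit $L\to\infty$ at fixed $H$ in Theorem 1 would require a Kosterlitz–Thouless analysis of the exponentially rare vortex lines that cross the film. Third, the staggered boundary spins of Ref. [3] break the rotation symmetry and are not covered, whereas the free surfaces of Ref. [6], which also make the order parameter vanish at the walls, are.

---

[1] M. E. Fisher, M. N. Barber and D. Jasnow, Phys. Rev. A **8**, 1111 (1973).

[2] I. Rhee, F. M. Gasparini and D. J. Bishop, Phys. Rev. Lett. **63**, 410 (1989); F. M. Gasparini, M. O. Kimball, K. P. Mooney and M. Diaz-Avila, Rev. Mod. Phys. **80**, 1009 (2008).

[3] N. Schultka and E. Manousakis, arXiv:cond-mat/9602085.

[4] N. Schultka and E. Manousakis, arXiv:cond-mat/9702216.

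[5] H. W. Diehl, S. Dietrich and E. Eisenriegler, Phys. Rev. B **27**, 2937 (1983). For an early use of a shifted thickness, see T. W. Capehart and M. E. Fisher, Phys. Rev. B **13**, 5021 (1976).

[6] M. Hasenbusch, arXiv:0811.2178.

[7] H. W. Diehl *et al.*, arXiv:1402.3510.

[8] V. Privman, J. Phys. A **23**, L711 (1990); see also Ref. [4].

[9] J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 411 (1982).

[10] P. Dario and W. Wu, arXiv:2002.02946 and arXiv:2507.04098.

[11] S. Armstrong and W. Wu, arXiv:1909.13325.

[12] T. Funaki and H. Spohn, Commun. Math. Phys. **185**, 1 (1997); J. G. Conlon and T. Spencer, Commun. Math. Phys. **325**, 1 (2014); J. G. Conlon and M. Dabkowski, arXiv:2412.05122.

[13] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017), Ch. 5.

[14] L. Grafakos, *Classical Fourier Analysis*, 3rd ed. (Springer, 2014), Secs. 4.3 and 6.2.

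[15] R. Bauerschmidt, Probab. Theory Relat. Fields **157**, 817 (2013).

[16] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); A. Messager, S. Miracle-Solé and C. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[17] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[18] V. Berger, N. Prokof'ev and B. Svistunov, arXiv:2605.00274, and the companion paper announced there.
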